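\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\nopagebreak\medskip}
\newcommand{\subs}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\newcommand{\hd}[1]{\par\medskip\noindent{\bf #1}\ }
\newenvironment{st}[1]{\par\medskip\noindent{\bf #1}\ \itshape}{\par\medskip}
\newcommand{\rf}[1]{\par\smallskip\noindent[#1]\ }

\begin{document}

\begin{center}
{\Large\bf Repelling cycles of non-archimedean rational maps\\[4pt] in positive characteristic}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract.} {\it We settle Hsia's conjecture on the density of repelling periodic points for fields of positive characteristic, the case not covered by the recent theorem of Fan, Nie and Wang. A rational map with non-empty classical Julia set always has a repelling periodic point. It has one, two or infinitely many such points, and they are dense in the Julia set exactly in the last case. As a corollary, the conjecture holds for all maps of degree $d$ in characteristic $p$ if and only if $d\not\equiv 0,1\pmod p$. The main tool is a substitute for the specification property of mixing interval maps. It also shows that the Lipschitz constants of the iterates either are bounded by a power of the resultant or grow exponentially, at a rate determined by the multipliers.}

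\sect{1. Introduction and main results}

\subs{1.0. Preliminaries}

Throughout the paper $K$ is an algebraically closed field, complete with respect to a non-trivial non-archimedean absolute value. By $p\ge0$ we denote the characteristic of $K$ itself, not that of its residue field. When $p=0$, congruences modulo $p$ are equalities.

Let $\PP=K\cup\{\infty\}$. For $X,Y\in K^2$ set $\|X\|=\max\{|X_0|,|X_1|\}$ and $X\wedge Y=X_0Y_1-X_1Y_0$. If $X,Y$ are homogeneous coordinates of $x,y\in\PP$, then
$$[x,y]=\frac{|X\wedge Y|}{\|X\|\,\|Y\|}$$
is {\it the chordal distance}. It is a complete ultrametric of diameter $1$. {\it A disc} is a set $B(x,r)=\{y:[x,y]\le r\}$ with $0<r<1$. A rational map $g$ has a finite Lipschitz constant $\Lip g$ and a continuous {\it spherical derivative}
$$g^\#(x)=\lim_{y\to x}\frac{[g(x),g(y)]}{[x,y]}=|g'(x)|\,\frac{\max\{1,|x|\}^2}{\max\{1,|g(x)|\}^2},$$
which satisfies the chain rule. The local degree of $g$ at $x$ is denoted by $\deg_xg$.

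Fix a rational map $f\in K(z)$ of degree $d\ge2$ and set
$$L_n=\Lip f^n,\qquad D_n=\sup_{x\in\PP}\,(f^n)^\#(x)\qquad(n\ge0).$$
{\it A lift} of $f$ is a pair $F$ of binary forms of degree $d$ which defines $f$. We write $|\Res f|\in(0,1]$ for the absolute value of the resultant of a lift whose largest coefficient has absolute value $1$.

{\it The (classical) Julia set} $J(f)\subset\PP$ consists of the points having no neighborhood on which the iterates of $f$ are equicontinuous. It is closed and completely invariant, and it may be empty. If $\beta$ has period $\ell=\ell(\beta)$, then its {\it multiplier} $\lambda(\beta)$ is the derivative of $f^\ell$ at $\beta$, so that $|\lambda(\beta)|=(f^\ell)^\#(\beta)$. The point $\beta$ is {\it repelling} if $|\lambda(\beta)|>1$. The set $\Rep f$ of repelling periodic points lies in $J(f)$.

\begin{st}{Conjecture H {\rm(Hsia [H, Conjecture 4.3]; see also [BIJ, Conjecture 17.1])}.}
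$\overline{\Rep f}=J(f)$.
\end{st}

\subs{1.1. Historical remarks}

Over the complex numbers this equality is a theorem of Fatou and Julia. Hsia [H] found a non-archimedean version of Montel's theorem and deduced that $J(f)$ lies in the closure of the set of all periodic points. This falls short of the conjecture, because $f$ may have infinitely many non-repelling cycles. The following result divided the problem into two parts: the existence of one repelling cycle, and the passage from one cycle to a dense set.

\begin{st}{Theorem B {\rm(B\'ezivin [Bz, Th\'eor\`eme 3])}.}
Let $K$ be the completed algebraic closure of a non-archimedean local field of characteristic zero. If $\Rep f\ne\emptyset$, then $\overline{\Rep f}=J(f)$.
\end{st}

The proof works whenever $p=0$ (see [O]), and for $p>0$ if the ramification is tame (see [Le]). The existence part was then established for several classes of maps: tame polynomials [Tc], quadratic maps [DJR], maps with positive Lyapunov exponent ([O] for $p=0$, [FR] in general), maps with no inseparable points in the Berkovich line [FR], and cubic maps in the setting of [Tg]. The strongest result to date is the following.

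\begin{st}{Theorem FNW {\rm(Fan, Nie and Wang [FNW])}.}
Conjecture H is true if $p=0$.
\end{st}

This leaves the wildly ramified maps in positive characteristic, and for them both parts of the problem change. In characteristic zero a map is injective on a disc whose radius is a definite fraction of the distance to the critical points and poles. For $p>0$ this fails. The map $z^p+z^{p+1}$ is injective on $B(x,r)$, $0<|x|<1$, only if $r<|x|^{p/(p-1)}$. We shall see that the existence part nevertheless remains true, while Theorem B acquires exceptions.

Our proofs work in any characteristic and use neither Theorem B nor Theorem FNW. For $p=0$ the density statement below is, of course, Theorem FNW.

\subs{1.2. An outline of the approach}

The idea of gluing pieces of orbits comes from interval dynamics. Blokh [Bl, Section 8] proved that a mixing interval map has the specification property: pieces of orbits can be glued, with gaps of bounded length, into a periodic orbit. The reason is one-dimensional. Each piece is surrounded by an interval which at some moment has a definite length. Such an interval covers, in bounded time, any given closed interval avoiding a set $A(f)$ of at most two endpoints, namely those without interior preimages. Orbits which linger near $A(f)$ are treated separately. Gluing then shows that cycles capture the asymptotic behavior of all orbits [Bl, Section 10].

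We also glue pieces of orbits, and the quantity to be captured by cycles is the derivative. Since $\PP$ contains infinitely many disjoint discs of each radius, compactness is not available to provide a uniform covering time. Instead we glue two pieces at the price of replacing the first one by another piece of the same length.

1) {\it Gluing} (Sections 4 and 5). A piece with large derivative $A$ can be attached, after a gap of one step, to a suitably chosen piece of any length $m$. Compared with the ideal value $D_mA$, the derivative loses a factor of order $A^{6/d}$, {\it which does not depend on $m$}. Passing to an iterate we may assume $d\ge8$. Then one piece with a large derivative forces exponential growth of $D_n$. Pieces which linger near the critical values are treated separately.

2) {\it Closing} (Section 3). If $D_n$ grows exponentially, then a long piece with almost maximal derivative contains a part which can be closed into a repelling cycle.

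3) {\it Spreading} (Section 6). A repelling cycle can be glued to itself through any disc which meets $J(f)$. The new cycle is repelling if the connecting orbit is tamely ramified. The only obstacle is a set $E(f)$ of at most two points, which plays the role of $A(f)$.

Several ingredients are classical. The choice of good moments in Section 3 is in the manner of Pliss and of Katok's closing lemma [K]; for related results on complex maps see [GPR]. Lemma 2.2 is Hsia's Montel theorem. Lemma 4.1 is an algebraic form of the fact that the maximum of a subharmonic function over the fibers of a finite map is subharmonic. Step D5 is the homoclinic argument of Julia, used also in [Bz]. Finite sets similar to $E(f)$ occur for complex maps in [MS].

\subs{1.3. Growth of the iterates and existence of repelling cycles}

Set
$$\Theta(f)=\max\Big\{1,\ \sup_{\beta\ \rm periodic}|\lambda(\beta)|^{1/\ell(\beta)}\Big\}.$$

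\begin{st}{Theorem 3.1.}
$\lim_{n\to\infty}L_n^{1/n}=\Theta(f)$, and $L_n\ge\Theta(f)^n$ for all $n$.
\end{st}

The next theorem excludes unbounded subexponential growth. This solves the existence part of the problem.

\begin{st}{Theorem 5.1 (Existence Theorem).}
The following properties of $f$ are equivalent:

1) $J(f)=\emptyset$;

2) $\Rep f=\emptyset$;

3) the sequence $L_n$ is bounded;

4) $L_n\le|\Res f|^{-610d^{11}}$ for all $n$.

\noindent If they fail, then $L_n$ grows exponentially.
\end{st}

The exponent in 4) is crude. What matters is that it depends neither on the field nor on the characteristic.

\subs{1.4. Density of repelling cycles}

A map $g$ is {\it wild at $x$} if $\deg_xg\equiv0\pmod p$, and {\it tame at $x$} otherwise. Let
$$E(f)=\{x\in\PP:\ \text{for some }n\ge0,\ f^n(x)\in\Rep f\text{ and }f^n\text{ is tame at }x\}.$$
Thus $\Rep f\subset E(f)\subset J(f)$.

\begin{st}{Theorem 6.1 (Density Theorem).}
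Exactly one of the following possibilities holds:

1) $J(f)=\Rep f=\emptyset$;

2) $\Rep f$ is infinite and $\overline{\Rep f}=J(f)$;

3) $1\le\card\Rep f\le\card E(f)\le2$ and $J(f)$ is infinite; in this case $p>0$ and $d\equiv0$ or $d\equiv1\pmod p$.
\end{st}

In particular, three repelling periodic points always imply density.

\subs{1.5. The exceptions}

Call $f$ {\it deficient} if possibility 3) holds. The deficient maps are precisely the counterexamples to Conjecture H.

\begin{st}{Theorem 7.1.}
Let $p>0$.

1) Let $f(z)=z^ah(z)^p$, where $h\in K(z)$ and $a\not\equiv0\pmod p$. If $0$ is a repelling periodic point, then $f$ is deficient.

2) If $\card E(f)=2$, then $f$ is conjugate to a map satisfying all the assumptions of 1).

3) If $\card E(f)=1$, then $f$ is conjugate to a map $P/Q^p$, where $P,Q$ are polynomials, $\deg P=p\deg Q+1$, and $\infty$ is the only repelling periodic point.

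4) A polynomial is deficient if and only if it is affinely conjugate to $z\,h(z)^p$, where $h$ is a polynomial and $|h(0)|>1$.
\end{st}

\begin{st}{Corollary 7.2.}
Conjecture H holds for all rational maps of degree $d$ over $K$ if and only if $d\not\equiv0,1\pmod p$. It holds for all polynomials of degree $d$ if and only if $d\not\equiv1\pmod p$.
\end{st}

Here are some examples with $p>0$. If $|\lambda|>1$, then $0$ is the only repelling periodic point of $\lambda z(1-z)^p$ and of $\lambda z/(1-z)^p$. For $p=2$ the second map is quadratic, so even for quadratic maps density requires a restriction on the characteristic. If $|a|>1>|b|>0$, then $z\big((a+bz)/(1+z)\big)^p$ has exactly two repelling periodic points, $0$ and $\infty$. If $0<|a|<1$, then $az+z^{-p}$ has a repelling fixed point at $\infty$, and all its other cycles are attracting because its derivative equals $a$.

Maps with such rigid multipliers are a familiar source of exceptions in characteristic $p$, and we make no claim of priority for the examples. The content of our theorems is that a repelling cycle always exists when $J(f)\ne\emptyset$, and that density can fail only in the way described. Statement 3) of Theorem 7.1 gives a normal form rather than a list, so we end with a question.

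\hd{Problem.} {\it Which maps $P/Q^p$ with a repelling fixed point at $\infty$ have no other repelling cycle?}

\sect{2. Technical lemmas}

We begin with some standard facts (see [Be], [S]).

\hd{Property K1.} The group $|K^*|$ is divisible and dense in $(0,\infty)$, and the residue field is infinite. Hence, given a finite set $S$, any disc $B(x,r)$ with $r\in|K^*|$ contains a point at distance at least $r$ from every point of $S$. Similarly, $\PP$ contains a point at distance $1$ from every point of $S$.

\hd{Property K2.} Discs are open and complete, and two discs of the same radius are equal or disjoint. The M\"obius isometries act transitively on $\PP$. On $\{|z|\le1\}$ the chordal distance is $|z-w|$.

\hd{Property K3} (Gauss lemma). Let $H\ne0$ be a binary form of degree $N$ with zeros $w_1,\dots,w_N\in\PP$, and let $\|H\|$ be the largest absolute value of its coefficients. Then
$$|H(X)|=\|H\|\,\|X\|^N\prod_{i=1}^N[x,w_i].$$

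Call a number $M\ge1$ {\it admissible} for $f$ if there is a lift $F$ with coefficients of absolute value at most $1$ such that
$$M^{-1/2}\|X\|^d\le\|F(X)\|\le\|X\|^d\qquad(X\in K^2).$$
The number $|\Res f|^{-2}$ is admissible (see the proof of Theorem 2.14 in [S]). Since $X\wedge Y$ divides $F(X)\wedge F(Y)$ over the ring of integers of $K$, we have $\Lip f\le M$. From now on $M$ is an admissible number and $F$ is the corresponding lift.

\begin{st}{Lemma 2.1.}
Let $g$ be a non-constant rational map, $\Lambda\ge\max\{1,\Lip g\}$ and $x\in\PP$.

1) $[g(x),g(y)]\le\max\{g^\#(x)[x,y],\ \Lambda^2[x,y]^2\}$ for all $y$.

2) If $\Lambda^2r<g^\#(x)$, then $g$ maps $B(x,r)$ onto $B(g(x),g^\#(x)r)$ and multiplies all distances in $B(x,r)$ by $g^\#(x)$. In particular $g^\#$ is constant on $B(x,r)$.

3) If $g$ multiplies distances in a disc $B$ by $G>1$ and $g(B)\supset B$, then $B$ contains a fixed point $\beta$ of $g$ with $g^\#(\beta)=G$.
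\end{st}

\noindent{\bf Proof.} Composing with isometries, we may assume in 1) and 2) that $x=g(x)=0$. If $|z|<1/\Lambda$, then $|g(z)|<1$. So on this set $g(z)=\sum_{j\ge1}a_jz^j$ with $|a_1|=g^\#(x)$, and $|a_j|\le\Lambda^j$ by Cauchy's inequalities. Hence
$$|g(z)-g(w)-a_1(z-w)|\le\Lambda^2r\,|z-w|\qquad\text{if }\ |z|,|w|\le r<1/\Lambda.\eqno(2.1)$$
This gives 1) when $[x,y]<1/\Lambda$, and otherwise 1) is trivial.

In 2) we have $\Lambda^2r<|a_1|\le\Lambda$. So (2.1) applies and shows that distances are multiplied by $|a_1|$. If $|b|\le|a_1|r$, then by (2.1) the map $z\mapsto z-(g(z)-b)/a_1$ is a contraction of $B(0,r)$ into itself. Its fixed point is a preimage of $b$.

In 3) the inverse of $g|B$ is a contraction of $B$ into itself. $\Box$

\begin{st}{Lemma 2.2.}
1) If a rational function $g$ has neither zeros nor poles in $B=B(x,\delta)$, then $|g|$ is constant on $B$ and $[g(y),g(z)]\le[y,z]/\delta$ for all $y,z\in B$. In particular $g^\#(x)\le1/\delta$.

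2) If a disc $U$ meets $J(f)$, then $\bigcup_{n\ge0}f^n(U)$ omits at most one point of $\PP$.
\end{st}

\noindent{\bf Proof.} 1) We may assume that $x=0$. Then $g(z)=c\prod(z-a_i)^{\pm1}$ with $|a_i|>\delta$, and
$$\frac{g(z)}{g(y)}=\prod\Big(1+\frac{z-y}{y-a_i}\Big)^{\pm1}.$$
Each fraction on the right has absolute value less than $1$ and at most $|z-y|/\delta$. Therefore $|g(z)|=|g(y)|$ and $|g(z)-g(y)|\le|g(y)|\,|z-y|/\delta$. Dividing by $\max\{1,|g(y)|\}^2$ we get the claim.

2) If two points are omitted, send them to $0$ and $\infty$ by a M\"obius map $h$. By 1), applied to $h\circ f^n$, the iterates of $f$ are uniformly Lipschitz on $U$. Hence $U\cap J(f)=\emptyset$. $\Box$

\medskip
The next lemma says that the derivatives control the Lipschitz constants, however wild the ramification is.

\begin{st}{Lemma 2.3.}
Let $C,\theta\ge1$ and $D_m\le C\theta^m$ for $0\le m\le n$. Then $L_n\le M^2C^2\theta^n$.
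\end{st}

\noindent{\bf Proof.} Take $x,y\in\PP$ and set $r_i=[f^i(x),f^i(y)]$. If $M^2C^2\theta^nr_0\ge1$, then there is nothing to prove. Otherwise we show by induction that $r_m\le C\theta^mr_0$ for $m\le n$. Lemma 2.1.1) gives $r_{i+1}\le\max\{f^\#(f^i(x))\,r_i,\ M^2r_i^2\}$. Applying this repeatedly, we get
$$r_m\le\max\Big\{D_mr_0,\ \max_{0\le i<m}D_{m-1-i}\,M^2r_i^2\Big\}.$$
The first term is at most $C\theta^mr_0$. By the induction hypothesis,
$$D_{m-1-i}\,M^2r_i^2\le C\theta^{m-1}r_0\cdot M^2C^2\theta^ir_0\le C\theta^mr_0.\qquad\Box$$

Write $f=P/Q$, where $P(z),Q(z)$ are the components of $F(z,1)$. Let $W$ be the form of degree $2d-2$ obtained by homogenizing $P'Q-PQ'$. Then
$$f^\#(x)=\frac{|W(X)|}{\|F(X)\|^2}\qquad\text{if }\|X\|=1.\eqno(2.2)$$
If $f'\not\equiv0$, then the zeros $c_1,\dots,c_{2d-2}$ of $W$ are {\it the critical points} of $f$, and their images are {\it the critical values}. The multiplicity of $x$ as a zero of $W$ is the order of vanishing of the derivative in local coordinates. So it is at least $\deg_xf-1$, and it is at least $\deg_xf$ if $f$ is wild at $x$.

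\begin{st}{Lemma 2.4.}
1) For all $x,w\in\PP$ we have $\prod_{y\in f^{-1}(x)}[y,w]\ge[x,f(w)]/M$, where the preimages are counted with multiplicity.

2) Suppose that $D_1\ge1$. If $[f(y),v]>\varepsilon$ for every critical value $v$, then $f^\#(y)\ge M^{-1}(\varepsilon/M)^{2d-2}$.
\end{st}

\noindent{\bf Proof.} 1) Let $X,Z$ be coordinates of $x,w$ of norm $1$. The form $H(Y)=F(Y)\wedge X$ has degree $d$, its zeros are the preimages of $x$, and $\|H\|\le1$. By Property K3,
$$\prod_y[y,w]\ge|H(Z)|=\|F(Z)\|\,[f(w),x]\ge M^{-1/2}[f(w),x].$$

2) By (2.2) and Property K3 we have $\|W\|\prod_i[y,c_i]\le f^\#(y)\le M\|W\|$ for all $y$. So $D_1\ge1$ implies that $\|W\|\ge1/M$. It remains to note that $[y,c_i]\ge[f(y),f(c_i)]/M>\varepsilon/M$. $\Box$

\sect{3. Closing pieces of orbits}

\noindent{\bf Proof of Theorem 3.1.} The sequence $D_n$ is submultiplicative, so $\theta=\lim D_n^{1/n}$ exists and $D_n\ge\theta^n$. Also $L_n\ge D_n$, and $L_n\ge1$ because $f^n$ is surjective. Together with Lemma 2.3 this gives
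$$L_n\ge\max\{1,\theta\}^n,\qquad\lim L_n^{1/n}=\max\{1,\theta\}.$$
Every periodic point satisfies $|\lambda(\beta)|^{1/\ell(\beta)}\le\theta$. So it remains to prove the following: {\it if $\theta>1$ and $0<\kappa<1/2$, then some periodic point satisfies $|\lambda(\beta)|^{1/\ell(\beta)}\ge\theta^{1-\kappa}$.}

Choose $k$ so large that $\Lambda=L_k$ satisfies $\Lambda^{1-\kappa/4}<\theta^k$. Note that $\Lambda\ge\theta^k>1$. Set $g=f^k$ and $\delta=1/\Lambda$, and fix $n>4d^{2k}+4$. Since $D_{kn}\ge\theta^{kn}$, there is a point $y_0$ with $(g^n)^\#(y_0)>\Lambda^{(1-\kappa/4)n}$. Put $y_i=g^i(y_0)$ and write $g^\#(y_i)=\Lambda^{1-u_i}$ for $0\le i<n$. Then
$$u_i\ge0,\qquad u_0+\dots+u_{n-1}<\kappa n/4.$$
Call a moment $j\in\{1,\dots,n\}$ {\it good} if $u_i+\dots+u_{j-1}\le\kappa(j-i)$ for all $0\le i<j$, and {\it bad} otherwise.

\hd{Step C1.} {\it There are at most $n/4$ bad moments.}

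Take the largest bad moment $j$ and an index $i<j$ for which the inequality fails. Then take the largest bad moment not exceeding $i$, and so on. We obtain disjoint integer intervals $(i,j]$ which cover all bad moments, and each of them satisfies $j-i<(u_i+\dots+u_{j-1})/\kappa$. Their total length is at most $n/4$.

\hd{Step C2.} {\it There are good moments $i<j$ with $B(y_i,\delta)=B(y_j,\delta)$.}

By Step C1 there are at least $n/2-2>2d^{2k}$ moments $j$ such that both $j$ and $j+2$ are good. For each of them
$$(g^2)^\#(y_j)\ge\Lambda^{2-2\kappa}>1/\delta.$$
By Lemma 2.2.1) the disc $B(y_j,\delta)$ contains a zero or a pole of the second iterate $g^2$. There are at most $2d^{2k}$ such points, so two of these discs coincide.

\hd{Step C3.} {\it The piece from $y_i$ to $y_j$ can be closed.}

For $i\le l\le j$ set $r_l=\delta/(g^{j-l})^\#(y_l)$. Let $l<j$. Since $j$ is good,
$$(g^{j-l})^\#(y_l)\ge\Lambda^{(1-\kappa)(j-l)}\qquad\text{and}\qquad u_l\le\kappa(j-l).$$
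Therefore
$$\Lambda^2r_l\le\Lambda^{1-(1-\kappa)(j-l)}<\Lambda^{1-\kappa(j-l)}\le g^\#(y_l).$$
By Lemma 2.1.2), $g$ maps $B(y_l,r_l)$ onto $B(y_{l+1},r_{l+1})$ and multiplies distances by $g^\#(y_l)$. Thus $g^{j-i}$ maps $B(y_i,r_i)$ onto $B(y_j,\delta)=B(y_i,\delta)\supset B(y_i,r_i)$, multiplying distances by
$$G=(g^{j-i})^\#(y_i)\ge\Lambda^{(1-\kappa)(j-i)}\ge\theta^{(1-\kappa)k(j-i)}>1.$$
Lemma 2.1.3) gives a fixed point of $f^{k(j-i)}$ at which the spherical derivative of this iterate equals $G$. This is the required point. $\Box$

\sect{4. Gluing pieces of orbits}

The first lemma replaces the covering property of mixing interval maps. It says that pieces with almost maximal derivative end almost everywhere. The loss is described by a logarithmic potential of total mass $2$, whatever the length of the pieces.

\begin{st}{Lemma 4.1.}
Let $g$ be a rational map with $g'\not\equiv0$, and let $D=\sup g^\#$. Then there are an integer $k\ge1$, points $w_1,\dots,w_{2k}\in\PP$ and a finite set $S\subset\PP$ such that
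$$\max_{x\in g^{-1}(y)}g^\#(x)\ \ge\ D\prod_{i=1}^{2k}[y,w_i]^{1/k}\qquad\text{for all }y\notin S.$$
In particular, the supremum $D$ is attained.
\end{st}

\noindent{\bf Proof.} Denote the left-hand side by $\mu(y)$, and let $N=\deg g$. Consider the rational functions $\alpha_0(z)=g'(z)$ and $\alpha_1(z)=z^2g'(z)$. For $\nu=0,1$ the characteristic polynomial of $\alpha_\nu$ in the extension $K(z)\supset K(g)$ has coefficients in $K(g)$. So there are rational functions $e_{\nu,j}$ and a finite set $S$, containing $\infty$ and $g(\infty)$, such that for $y\notin S$
$$\prod_{x\in g^{-1}(y)}(T-\alpha_\nu(x))=T^N+e_{\nu,1}(y)T^{N-1}+\dots+e_{\nu,N}(y).$$
By the Newton polygon, the largest absolute value of a root of this polynomial is $\max_j|e_{\nu,j}(y)|^{1/j}$. On the other hand, if $g(x)=y$, then
$$\max\{|\alpha_0(x)|,|\alpha_1(x)|\}=g^\#(x)\max\{1,|y|\}^2.$$
Hence
$$\mu(y)=\max_{\nu,j}\left(\frac{|e_{\nu,j}(y)|}{\max\{1,|y|\}^{2j}}\right)^{1/j}\qquad(y\notin S).\eqno(4.1)$$
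Since $\mu\le D<\infty$, each $e_{\nu,j}$ is a polynomial of degree at most $2j$. Regard it as a binary form of degree $2j$. Choose $\nu$ and $k$ for which $\|e_{\nu,k}\|^{1/k}$ is maximal.

By (4.1) and Property K3 we have $\mu(y)\le\|e_{\nu,k}\|^{1/k}$ for $y\notin S$. As $g^\#$ is continuous, $0<D\le\|e_{\nu,k}\|^{1/k}$. Let $w_1,\dots,w_{2k}$ be the zeros of the form $e_{\nu,k}$. Then (4.1) and Property K3 give the required inequality. For the last assertion, take $y$ at distance $1$ from $S$ and from all the $w_i$. $\Box$

\begin{st}{Lemma 4.2 (Gluing Lemma).}
Suppose that $D_1\ge1$. Let $x\in\PP$ satisfy $[x,v]>\varepsilon$ for every critical value $v$ of $f$, and let $G=(f^n)^\#(x)>0$. Let $r\in|K^*|$ satisfy $r\le\varepsilon$ and $r<G/L_n^2$. Then for every $m\ge0$
$$D_{m+1+n}\ \ge\ M^{-1}(\varepsilon/M)^{2d-2}\,(r/M)^{2/d}\,G\,D_m.$$
\end{st}

\noindent{\bf Proof.} Apply Lemma 4.1 to $g=f^m$. By Property K1 there is a point $x'\in B(x,r)$ at distance at least $r$ from all the points $f(w_i)$ and from the set $f(S)$. By Lemma 2.1.2) we have $(f^n)^\#(x')=G$. Since $r\le\varepsilon$, we also have $[x',v]>\varepsilon$ for every critical value $v$.

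By Lemma 2.4.1),
$$\prod_{y\in f^{-1}(x')}\ \prod_{i=1}^{2k}[y,w_i]^{1/k}\ \ge\ (r/M)^2.$$
The outer product has $d$ factors. So for some $y\in f^{-1}(x')$ the inner product is at least $(r/M)^{2/d}$. As $y\notin S$, Lemma 4.1 gives a point $z\in f^{-m}(y)$ with $(f^m)^\#(z)\ge(r/M)^{2/d}D_m$. By Lemma 2.4.2) we have $f^\#(y)\ge M^{-1}(\varepsilon/M)^{2d-2}$. Now apply the chain rule along the orbit which goes from $z$ to $y$, then to $x'$, and then to $f^n(x')$. $\Box$

\sect{5. Existence of repelling cycles}

\begin{st}{Lemma 5.2.}
Let $d\ge8$, $M>1$ and $\Rep f=\emptyset$. Then $D_n\le M^{76d^3}$ for all $n$.
\end{st}

\noindent{\bf Proof.} Assume the contrary, and let $n$ be the least integer for which $A=D_n>M^{76d^3}$. Then $D_1>1$. In particular $f'\not\equiv0$, and the set $V$ of critical values has at most $2d-2$ points.

\hd{Step E1.} {\it There is $\varepsilon$ with $M^{-9d^2}\le\varepsilon\le M^{-4d}$ such that no distance between two points of $V\cup f(V)$ lies in $(\varepsilon,M\varepsilon]$.}

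There are fewer than $8d^2$ such distances. The intervals $(M^{-t},M^{1-t}]$ with integer $t$, $4d\le t<4d+8d^2$, are pairwise disjoint, so one of them contains none of the distances. Take the corresponding $\varepsilon=M^{-t}$.

\hd{Step E2.} {\it If $1\le q\le2d-2$ and $[x,f^q(x)]\le\varepsilon$, then $(f^q)^\#(x)\le1$.}

Suppose that $G=(f^q)^\#(x)>1$. We have $\Lip f^q\le M^q$ and $M^{2q}\varepsilon<1$. By Lemma 2.1.2), $f^q$ maps $B(x,\varepsilon)$ onto $B(f^q(x),G\varepsilon)\supset B(x,\varepsilon)$ and multiplies distances by $G$. By Lemma 2.1.3) there is a repelling periodic point, contrary to the assumption.

\hd{Step E3.} {\it Let $N=\bigcup_{v\in V}B(v,\varepsilon)$. If $x,f(x),\dots,f^{j-1}(x)\in N$, then $(f^j)^\#(x)\le M^{2d}$.}

The set $N$ consists of $s\le2d-2$ disjoint discs of radius $\varepsilon$. Let $B_i$ be the one which contains $f^i(x)$, $0\le i<j$. Suppose that $v,v'\in V$, $z\in B(v,\varepsilon)$ and $f(z)\in B(v',\varepsilon)$. Then $[f(v),v']\le M\varepsilon$. By Step E1 this distance is at most $\varepsilon$, so $B(v',\varepsilon)=B(f(v),\varepsilon)$. Thus $B_{i+1}$ is determined by $B_i$.

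If $j\le s$, then the claim follows from $f^\#\le M$. Otherwise there are $a\ge0$ and $q\ge1$ with $a+q\le s$ such that $B_{i+q}=B_i$ whenever $a\le i\le j-1-q$. Split the product $\prod_{i<j}f^\#(f^i(x))$ into the first $a$ factors, consecutive blocks of $q$ factors to which Step E2 applies, and at most $q$ last factors. Each block is at most $1$, so the product is at most $M^{a+q}\le M^{2d}$.

\hd{Step E4.} {\it The sequence $D_m$ grows exponentially.}

By Lemma 4.1 there is $x$ with $(f^n)^\#(x)=A$. By Step E3 there is a least $j<n$ with $f^j(x)\notin N$, and
$$G=(f^{n-j})^\#(f^j(x))\ge AM^{-2d}.$$
By the choice of $n$ and Lemma 2.3 we have $L_{n-j}\le M^2A^2$. Choose $r\in|K^*|$ with
$$M^{-2d-5}A^{-3}\le r<M^{-2d-4}A^{-3}.$$
Then $r<G/L_{n-j}^2$ and $r<M^{-9d^2}\le\varepsilon$. So the Gluing Lemma applies to the piece of length $n-j$ which starts at $f^j(x)$. Since $d\ge8$,
$$M^{-1}(\varepsilon/M)^{2d-2}\ge M^{-18d^3},\qquad(r/M)^{2/d}\ge(r/M)^{1/4}\ge M^{-(2d+6)/4}A^{-3/4}.$$
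Consequently, for every $m\ge0$,
$$D_{m+1+n-j}\ge cD_m,\qquad\text{where }\ c=M^{-19d^3}A^{1/4}>1.$$
This proves Step E4.

\medskip
By Step E4 we have $\lim L_m^{1/m}>1$. Then $\Rep f\ne\emptyset$ by Theorem 3.1, which is a contradiction. $\Box$

\hd{Proof of Theorem 5.1.} The implications 4)$\Rightarrow$3)$\Rightarrow$1)$\Rightarrow$2) are immediate. Assume 2), and let $M=|\Res f|^{-2}$. If $M=1$, then $L_n\le1$ and 4) holds.

Let $M>1$. The third iterate of the lift satisfies $\|F^3(X)\|\ge M^{-(1+d+d^2)/2}\|X\|^{d^3}$. So $M^{2d^2}$ is admissible for $f^3$. The map $f^3$ has degree $d^3\ge8$ and no repelling cycles, and Lemma 5.2 gives $D_{3n}\le M^{152d^{11}}$ for all $n$. Hence $D_n\le M^{152d^{11}+2}$ for all $n$. By Lemma 2.3,
$$L_n\le M^{304d^{11}+6}\le M^{305d^{11}}=|\Res f|^{-610d^{11}}.$$
Finally, if 2) fails, then $\Theta(f)>1$, and $L_n\ge\Theta(f)^n$ by Theorem 3.1. $\Box$

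\sect{6. Density of repelling cycles}

\noindent{\bf Proof of Theorem 6.1.} If $\Rep f=\emptyset$, then possibility 1) holds by the Existence Theorem. So assume that $\Rep f\ne\emptyset$; in particular $f'\not\equiv0$. Write $E=E(f)$. We show that 3) holds if $E$ is finite and that 2) holds if $E$ is infinite.

\hd{Step D1.} {\it We have $f(E)\subset E$, and $f$ is wild at every point of $f^{-1}(E)\setminus E$. Every periodic point in $E$ is repelling.}

This follows from the definition of $E$, because local degrees are multiplicative and $p$ is a prime or zero.

\hd{Step D2.} {\it The set $J(f)$ is infinite.}

If the completely invariant set $J(f)$ were finite, then $f$ would permute it, and each of its points would have a single preimage. All its points would then have local degree $d$. But a repelling periodic point has local degree $1$.

\hd{Step D3.} {\it If $E$ is finite, then possibility 3) holds. If $\card E=2$, then all critical points lie in $f^{-1}(E)$.}

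Count the zeros of $W$ in the set $f^{-1}(E)\supset E$. By Step D1 and the remark before Lemma 2.4,
$$2d-2\ \ge\sum_{x\in E}(\deg_xf-1)+\sum_{x\in f^{-1}(E)\setminus E}\deg_xf\ =\ (d-1)\card E.$$
So $\card E\le2$, and in the case of equality $W$ has no other zeros.

For $y\in E$, Step D1 gives
$$d\equiv\sum_{x\in E,\ f(x)=y}\deg_xf\pmod p.$$
If $E=\Rep f$, then the sum equals $1$. Otherwise $E$ consists of a repelling fixed point and one non-periodic point $y$ which is mapped to it, and for this $y$ the sum is empty. Thus $d\equiv1$ or $d\equiv0\pmod p$. As $d\ge2$, this forces $p>0$.

\medskip
In the rest of the proof $E$ is infinite.

\hd{Step D4.} {\it There is a non-periodic point $q\in E$ which lies on no forward orbit of a critical point. Let $y$ be $q$ or an iterated preimage of $q$. Then every disc which meets $J(f)$ contains an iterated preimage of $y$.}

A critical orbit which meets $E$ is finite. So only finitely many points of $E$ lie on critical orbits, and we can take $q_0\in E$ which lies on none of them. The point $q_0$ has $d$ distinct preimages. They lie on no critical orbit, so $f$ has local degree $1$ at each of them and they belong to $E$. At most one of them is periodic; let $q$ be another one.

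The point $y$ is not a critical value, so it has $d\ge2$ distinct preimages. By Lemma 2.2.2) one of them lies in some image of the given disc.

\hd{Step D5.} {\it Every disc $U$ which meets $J(f)$ contains infinitely many repelling periodic points.}

Let $y\in U$ be an iterated preimage of $q$. Since $q\in E$, some iterate of $f$ is tame at $q$ and maps $q$ to a point $\beta\in\Rep f$. Conjugating by an isometry, we may assume that $\beta=0$. Let $g=f^{\ell(\beta)}$ and $\lambda=\lambda(\beta)$. By Lemma 2.1.2) there is $r\in|K^*|$ with $|\lambda|r<1$ such that $g$ multiplies distances in $B(0,r)$ by $|\lambda|$. Then for every $k\ge1$
$$|g^k(w)|=|\lambda|^k|w|,\qquad|(g^k)'(w)|=|\lambda|^k\qquad\text{if }\ |w|\le r|\lambda|^{-k}.\eqno(6.1)$$

By Step D4 there are $x$ and $b$ with $|x|<r$ and $f^b(x)=y$. The point $x$ is not periodic, so $x\ne0$. Let $h$ be the iterate of $f$ which takes $x$ through $y$ and $q$ to $0$. No point of the orbit from $x$ to $q$ is critical. Therefore $e=\deg_xh$ is not divisible by $p$, that is, $e\ne0$ in $K$. Hence there are $c\in K^*$ and $0<t_0<|x|$ such that
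$$|h(z)|=|c|\,|z-x|^e,\qquad|h'(z)|=|ec|\,|z-x|^{e-1}\qquad\text{on }B(x,t_0).\eqno(6.2)$$

For $k\ge1$ define $t_k\in|K^*|$ by $|c|\,t_k^e=r|\lambda|^{-k}$, and let $k$ be so large that $t_k\le t_0$. Consider the iterate $\varphi=g^k\circ h$ of $f$. By (6.1) and (6.2) it has no poles in $B(x,t_k)$, and there $|\varphi(z)|=|\lambda|^k|c|\,|z-x|^e$. Note that $|z|=|x|<r$ on this disc. So $|\varphi(z)-z|$ equals $|x|$ at $z=x$ and equals $r$ when $|z-x|=t_k$. By Lemma 2.2.1) the function $\varphi(z)-z$ has a zero $z_k\in B(x,t_k)$.

We have $z_k\ne x$ and $|\lambda|^k|c|\,|z_k-x|^e=|z_k|=|x|$. Thus
$$|\varphi'(z_k)|=|\lambda|^k|ec|\,|z_k-x|^{e-1}=\frac{|e|\,|x|}{|z_k-x|}\ge\frac{|e|\,|x|}{t_k}\longrightarrow\infty,$$
where $|e|>0$ is the absolute value of $e$ in $K$. So $z_k\in\Rep f$ for large $k$. The repelling periodic points $f^b(z_k)$ converge to the non-periodic point $y\in U$. This proves Step D5.

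\medskip
Since $J(f)$ is closed and contains $\Rep f$, Step D5 gives possibility 2). $\Box$

\sect{7. Deficient maps}

\noindent{\bf Proof of Theorem 7.1.} 1) The orders of $f$ at $0$ and at $\infty$ are congruent to $a$ and $-a$ modulo $p$. In particular they are not zero, so $f$ maps $\{0,\infty\}$ into itself. Any cycle which is not contained in this set therefore lies in $K^*$.

The derivative of $h^p$ vanishes, so $f'(z)=a\,f(z)/z$. Hence a cycle of period $\ell$ in $K^*$ has multiplier $a^\ell$. This is a non-zero element of the prime field, so its absolute value is $1$. Thus $\emptyset\ne\Rep f\subset\{0,\infty\}$, and $f$ is deficient by the Density Theorem.

2) After a conjugation we have $E(f)=\{0,\infty\}$ and $0\in\Rep f$. By Step D1 the orders of all zeros and poles of $f$ in $K^*$ are divisible by $p$. Since $K$ is algebraically closed, $f=z^ah^p$, where $a$ is the order of $f$ at $0$. As $f(0)\in\{0,\infty\}$ and $\deg_0f=1$, we have $a=\pm1$.

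3) After a conjugation we have $E(f)=\Rep f=\{\infty\}$. Then $\infty$ is a simple pole of $f$. By Step D1 the orders of all other poles are divisible by $p$. This gives the required form.

4) Sufficiency follows from 1). Conversely, let $f$ be a deficient polynomial. The point $\infty$ is a critical fixed point, so it does not lie in $J(f)\supset f^{-1}(E(f))$. By Step D3 we have $\card E(f)=1$. Translate this point to $0$. Then $0$ is a simple zero of $f$, and by Step D1 all other zeros have orders divisible by $p$. So $f=z\,h^p$ with a polynomial $h$, and $|h(0)|^p=|f'(0)|>1$. $\Box$

\hd{Proof of Corollary 7.2.} If $d\not\equiv0,1\pmod p$, then there are no deficient maps of degree $d$ by the Density Theorem. This covers the case $p=0$. For $p>0$, a deficient polynomial has degree $d\equiv1\pmod p$ by Theorem 7.1.4).

Conversely, let $p>0$, $k\ge1$ and $|\lambda|>1$. By Theorem 7.1.1), the polynomial $\lambda z(1-z)^{kp}$ of degree $kp+1$ and the map $\lambda z/(1-z)^{kp}$ of degree $kp$ are deficient. $\Box$

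\bigskip
\begin{center}{\bf REFERENCES}\end{center}

\rf{Be} R.L. Benedetto. {\em Dynamics in one non-archimedean variable.} Graduate Studies in Mathematics, {\bf 198}, Amer. Math. Soc. (2019).

\rf{BIJ} R. Benedetto, P. Ingram, R. Jones, M. Manes, J.H. Silverman, T.J. Tucker. {\em Current trends and open problems in arithmetic dynamics,} Bull. Amer. Math. Soc., {\bf 56} (2019), 611--685.

\rf{Bl} A.M. Blokh. {\em The ``spectral'' decomposition for one-dimensional maps.} Preprint (1992); Dynamics Reported, {\bf 4} (1995), 1--59.

\rf{Bz} J.-P. B\'ezivin. {\em Sur les points p\'eriodiques des applications rationnelles en dynamique ultram\'etrique,} Acta Arith., {\bf 100} (2001), 63--74.

\rf{DJR} J.R. Doyle, K. Jacobs, R. Rumely. {\em Configuration of the crucial set for a quadratic rational map,} arXiv:1507.03535.

\rf{FNW} S. Fan, H. Nie, Y. Wang. {\em Repelling cycles in non-archimedean dynamics,} arXiv:2611.38966.

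\rf{FR} C. Favre, J. Rivera-Letelier. {\em Rigidit\'e, expansion et entropie en dynamique non-archim\'edienne,} arXiv:2504.20280.

\rf{GPR} K. Gelfert, F. Przytycki, M. Rams. {\em On the Lyapunov spectrum for rational maps,} Math. Ann., {\bf 348} (2010), 965--1004.

\rf{H} L.-C. Hsia. {\em Closure of periodic points over a non-archimedean field,} J. London Math. Soc. (2), {\bf 62} (2000), 685--700.

\rf{K} A. Katok. {\em Lyapunov exponents, entropy and periodic orbits for diffeomorphisms,} Publ. Math. IH\'ES, {\bf 51} (1980), 137--173.

\rf{Le} A. Levy. {\em The McMullen map in positive characteristic,} arXiv:1304.2834.

\rf{MS} N. Makarov, S. Smirnov. {\em On ``thermodynamics'' of rational maps I. Negative spectrum,} Comm. Math. Phys., {\bf 211} (2000), 705--743.

\rf{O} Y. Okuyama. {\em Repelling periodic points and logarithmic equidistribution in non-archimedean dynamics,} arXiv:1106.3363.

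\rf{S} J.H. Silverman. {\em The arithmetic of dynamical systems.} Graduate Texts in Mathematics, {\bf 241}, Springer (2007).

\rf{Tc} E. Trucco. {\em Wandering Fatou components and algebraic Julia sets,} arXiv:0909.4528.

\rf{Tg} N.X. Truong. {\em Density of repelling periodic points for cubic rational maps,} arXiv:2610.21559.

\end{document}
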